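\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Robust complex tilings without islands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durand, Romashchenko, and Shen constructed a tile set whose tilings have linear Kolmogorov complexity, and stay complex and close to correct tilings when a sparse random set of cells is left untiled.

We give a short self-contained proof of their theorem. It keeps the fixed-point construction, but it never patches a hole. A tiling with holes is decoded into a tiling of the next level with far fewer holes, this step is repeated, and a correct tiling is obtained by expanding a high level back to the ground. No decomposition of the holes into islands or bi-islands is needed. The argument also gives a better bound: If holes have probability $\varepsilon$, the distance to a correct tiling is $O(\varepsilon)$.
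\end{abstract}

\section{Introduction}

A \emph{tile} is a unit square with a color on each side, and a \emph{tile set} $\tau$ is a finite collection of tiles. A \emph{$\tau$-tiling} of a set of cells of $\Z^2$ puts a tile of $\tau$ in each of these cells so that adjacent tiles have the same color on their common side. A \emph{$(\tau,E)$-tiling} is a $\tau$-tiling of $\Z^2\setminus E$; the points of $E$ are its \emph{holes}. Under the Bernoulli distribution $B_\varepsilon$, the cells belong to $E$ independently, each with probability $\varepsilon$.

The \emph{density} of a set of cells is the upper limit of its share in growing centered squares. The \emph{Besicovitch distance} between two configurations is the density of the set where they differ; we count a hole as a difference. The (plain) \emph{Kolmogorov complexity} $K(w)$ of a finite object $w$ is the length of its shortest binary description with respect to a fixed optimal decompressor~\cite{suv}.

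Durand, Levin, and Shen~\cite{dls} found a tile set that forces complexity $\Omega(n)$ on all $n\times n$ squares. The main theorem of Durand, Romashchenko, and Shen~\cite[Section~13]{drs} says that this can be done in a way that tolerates random holes. We prove it in the following form.

\begin{thm}\label{main}
There are a tile set $\tau$ and constants $c_1,c_2,c_3>0$ such that

\textup{(1)} the plane has a $\tau$-tiling;

\textup{(2)} in every $\tau$-tiling of the plane, every $n\times n$ square has complexity at least $c_1n-c_2$.

\noindent Moreover, for all sufficiently small $\varepsilon>0$, for $B_\varepsilon$-almost every $E$, and for every $(\tau,E)$-tiling $T$,

\textup{(3)} some $\tau$-tiling of the plane is within Besicovitch distance $c_3\varepsilon$ of $T$;

\textup{(4)} for all large $n$ the centered $n\times n$ square of $T$ has complexity at least $c_1n$, whether the holes are left empty or filled with arbitrary tiles.
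\end{thm}

\textbf{Remark}. In~\cite{drs} the bound in (3) is $1/10$. Gayral and Sablik~\cite{gs}, who work with invariant measures, extract the rate $O(1/\sqrt{\log(1/\varepsilon)})$ from the island method and ask about a linear rate for aperiodic tile sets. We allow arbitrary fillings in (4) so that the complexity cannot be due to the visible positions of the holes.

\medskip

The proof in~\cite{drs} is the only earlier one we know. It is outlined in the survey~\cite{torma}; the recent general form of the fixed-point construction in~\cite{cgpv} is aimed at soficity rather than at errors. That proof splits the holes into isolated ``bi-islands'' of increasing ranks and repairs them in place. One has to show that the splitting exists, describe the region changed by each repair, and bound the density of the union of these regions. Our proof is simpler for the following reasons:

\begin{itemize}
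\item We only count holes. A cell of the next level is declared a hole if there are more than a fixed number of holes near it, and otherwise its tile is decoded. The decoding lemma involves just two consecutive levels, and the probability estimate is a one-line recurrence. Islands, bi-islands, explanation trees, extended neighborhoods, and their density lemmas all disappear.

\item The complex sequence is stored in tiles of every level, in such a way that a macro-tile is exactly a square matrix of its bits. The columns of this matrix are tested for complexity, and its rows are protected by sums of integer powers. We need neither finite fields nor a layout of wires.

\item Only dyadic factors are tested, so a three-line count replaces Levin's lemma on sequences with complex factors~\cite{dls}. Statement (4) follows directly from the complexity of rows and the strong form of~(3).
\end{itemize}

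Many ingredients of the tile set are taken from~\cite{drs}: self-simulation with growing zoom factors (which goes back to G\'acs~\cite{gacs}), a complex sequence that is constant along columns (as in~\cite{dls}), delegation of a bit according to the vertical coordinate, tiles that remember their neighborhoods, and checksums copied from a row to a column. The use of triples of errors in Lemma~\ref{random} is the counterpart of their bi-islands. Decoding one level at a time is the method of G\'acs~\cite{gacs} and of the threshold theorems for concatenated codes~\cite{ab,agp}. Our contribution is to arrange the tile set so that this method applies to the entire tile, complex sequence included. No result of these papers is used below. Besides textbook facts, we need only the pointwise ergodic theorem, which is stated in Section~\ref{sec-random}.

\medskip

The sections come in the following order:
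\begin{itemize}
\item Section~\ref{sec-words} contains two elementary facts about bit strings.
\item Section~\ref{sec-tiles} defines the tiles of all levels and the passage from a level to the one below it.
\item Section~\ref{sec-decoding} describes the opposite passage in the presence of holes.
\item Section~\ref{sec-random} shows that random holes die out quickly from level to level.
\item Section~\ref{sec-proof} deduces Theorem~\ref{main}.
\end{itemize}

Throughout, distances in the plane are measured in the maximum norm $|\cdot|$, the bits of a word are numbered from $0$, and
$$
D=162,\qquad N_k=2^{2^k},\qquad\text{so that } N_{k+1}=N_k^2 .
$$

\section{Complex words and checksums}\label{sec-words}

Call a binary word $w$ \emph{simple} if its length $|w|$ is at least $4$ and $K(w)<|w|/2$. Let $F_k$ consist of the words $w$ with $4\le|w|\le k$ that the decompressor prints within $k$ steps on some description shorter than $|w|/2$. The sets $F_k$ increase, their union is the set of all simple words, and $F_k$ can be listed in time $2^{O(k)}$.

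If the length of a word is a power of $2$, its \emph{dyadic factors} are the word itself, its two halves, its four quarters, and so on. Such a word is \emph{$k$-clean} if none of its dyadic factors is in $F_k$.

\begin{lem}\label{words}
For every $\ell=2,4,8,\ldots$ some word of length $\ell$ has no simple dyadic factor.
\end{lem}

\begin{proof}
Let $g(\ell)$ be the number of such words. We claim that $g(\ell)\ge 2\cdot2^{\ell/2}$. Indeed, $g(2)=4$. Fewer than $2^\ell$ words of length $2\ell$ are simple, so by induction $g(2\ell)\ge g(\ell)^2-2^\ell\ge3\cdot2^\ell$.
\end{proof}

Put $\pi(x)=(1,x,\ldots,x^{D-1})\in\Z^D$. The \emph{checksum} of a word $b_0\ldots b_{N-1}$ is the vector $\sum_x b_x\pi(x)$. Its components lie between $0$ and $N^D$. (This is an integer version of the Reed--Solomon syndrome.)

\begin{lem}\label{checksum}
Two words of the same length that have the same checksum and differ in at most $D$ places are equal.
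\end{lem}

\begin{proof}
The vectors $\pi(x)$ for at most $D$ distinct values of $x$ are linearly independent (Vandermonde).
\end{proof}

\section{The fixed-point tile set}\label{sec-tiles}

\subsection{General scheme}

A tile of level $k$ will have a short part of $2^{O(k)}$ bits and a long part, which is a word of length $N=N_k$. The short parts obey local rules that a Turing machine can check quickly. They divide the plane into $N\times N$ blocks, and each block represents a tile of level $k+1$.

The long word is the same all along a column. A tile at height $y$ in its block displays the $y$th bit of this word in its short part. A block therefore displays $N$ words of length $N$ in full. Together they form a word of length $N^2=N_{k+1}$, which is the long part of the represented tile.

Two precautions are taken against holes. The short part of a tile describes a whole neighborhood of this tile, so a few missing short parts can be read off nearby tiles. Also, vertically adjacent blocks must have the same checksums of their rows of displayed bits, so their long words agree even if a few columns are cut.

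\subsection{Records and rules}

A \emph{window} is an array of size $(2D+1)\times(2D+1)$. A window placed at a cell covers all cells within distance $D$ of it. Two windows placed at adjacent cells \emph{fit} if they agree on their overlap. In a window of bit strings of equal length, the $i$th bits form a window of bits, called the $i$th \emph{slice}. Two such windows fit if and only if their corresponding slices fit.

Fix a level $k$, let $N=N_k$, and let $M$ be a one-tape Turing machine, to be chosen later. Its tape is infinite to the right only, the head starts in the leftmost cell, and the configuration does not change after halting. A \emph{record} of level $k$ has the following fields:
\begin{itemize}
\item a \emph{position} $(x,y)\in\{0,\ldots,N-1\}^2$ and a \emph{displayed bit} $b$;
\item a \emph{column entry} and a \emph{row entry}, where an entry consists of a slice (or a blank) and a vector in $\{0,\ldots,N^D\}^D$;
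\item a \emph{symbol} of a time-space diagram of $M$ (a tape letter, and the state if the head is present);
\item a \emph{piece} $w$, which is a word of length $2^k$;
\item a \emph{request} $(Y,B)$, where $0\le Y<N^2$ and $B$ is a bit;
\item a \emph{partial sum} $s\in\{0,\ldots,N^D\}^D$.
\end{itemize}
For a fixed $M$ this is $O(2^k)$ bits. So for large $k$ we can write a record as a string of exactly $3^k$ bits, padded with zeros, that begins with $y$ ($2^k$ bits) followed by $b$.

The records placed in the cells of the plane are subject to seven rules. Rules 2--6 relate only cells of the same block. After each rule we state its effect.

\begin{enumerate}
\item \emph{Positions}. A step to the right adds $(1,0)$ to the position, and a step up adds $(0,1)$, modulo $N$. This divides the cells into $N\times N$ \emph{blocks}, with position $(0,0)$ in the lower left corner.

\item \emph{Entries}. Vertical neighbors have the same column entry, and horizontal neighbors have the same row entry. If $x=y$, the two entries of the cell are equal. The column entry has a blank in place of a slice exactly when $x\ge3^{k+1}$.

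Thus a block carries a list of entries $e_0,\ldots,e_{N-1}$, and the cell $(x,y)$ holds $e_x$ and $e_y$. The slices in this list form a window $P$ of strings of length $3^{k+1}$.

\item \emph{Computation}. The symbols of the bottom row form an initial configuration of $M$ with two tracks. Cell $x$ holds the $x$th letter of a code $\langle M,k+1\rangle$ (or a blank) on the first track, and the slice of $e_x$ (or a blank) on the second. Every higher symbol is computed from the at most three symbols beneath it, according to the table of $M$. In the top row the head can occur only in the accepting state.

Thus $M$ accepts the input $(\langle M,k+1\rangle,P)$ in fewer than $N$ steps.

\item \emph{Pieces}. Vertical neighbors with the same $\lfloor y/2^k\rfloor$ have the same piece. The piece $w$ is $(k+1)$-clean, and $b=w[y\bmod 2^k]$.

Define the word $U$ of the block by letting $U[xN+y]$ be the bit displayed at $(x,y)$. The pieces are the dyadic factors of $U$ of length $2^k$. Words in $F_{k+1}$ have length at most $k+1\le2^k$, so the rule says that $U$ is $(k+1)$-clean.

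\item \emph{Request}. Neighbors have the same request. Write it as a string $YB$ of $2^{k+1}+1$ bits. If $x\le2^{k+1}$, the $x$th bit of $YB$ equals the central bit of the slice in the column entry. If $xN+y=Y$, then $b=B$.

Thus the central string of $P$ begins with $YB$, and $U[Y]=B$.

\item \emph{Checksums}. We have $s=s'+b\,\pi(x)$, where $s'$ is the partial sum of the left neighbor ($s'=0$ if $x=0$). If $x=N-1$, then $s$ equals the vector in the row entry.

Thus the vector in $e_y$ is the checksum of the bits displayed in row $y$.

\item \emph{Borders}. If horizontal neighbors lie in different blocks, the slices in their row entries fit horizontally (or are both blank). If vertical neighbors lie in different blocks, the slices in their column entries fit vertically (or are both blank), and the vectors in these entries are equal.

Thus the windows $P$ of adjacent blocks fit, and corresponding rows of vertically adjacent blocks have equal checksums.
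\end{enumerate}

Every instance of a rule concerns a few cells inside one $3\times3$ square. A pattern of records is \emph{legal} if it satisfies every instance whose cells all belong to the pattern.

\subsection{The machine that checks its own rules}

Let $V$ be a one-tape machine that receives a code $\langle M,k\rangle$ and a window of strings of length $3^k$, in the format of Rule~3, and accepts exactly when this window is a legal pattern of level $k$ records for the machine $M$. There is no circularity here, since $M$ is just a part of the input. The check requires arithmetic on numbers with $O(2^k)$ bits, consulting the table of $M$, and listing $F_{k+1}$. So we may assume that $V$ runs in time polynomial in $2^k$ and the size of $M$.

From now on, $M=V$. Since $2^{O(k)}=o(N_k)$, we can fix $k_0$ such that for all $k\ge k_0$:
\begin{itemize}
\item $N_k\ge4D$, and a record of level $k$ fits in $3^k$ bits;
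\item every input $(\langle V,k+1\rangle,P)$ occupies fewer than $N_k$ cells, and $V$ halts on it in fewer than $N_k$ steps.
\end{itemize}
We use only levels $k\ge k_0$. Rule~3 at level $k$ now says precisely that $P$ is a legal window of records of level $k+1$.

\subsection{Tiles and macro-tiles}

\begin{definition}
A \emph{tile of level $k$} is a pair $(P,u)$, where $P$ is a legal window of level $k$ records, $u$ is a $k$-clean word of length $N_k$, and $u[y]=b$ for the fields $y$ and $b$ of the central record of $P$. Tiles at adjacent cells \emph{match} if their windows fit and, in the case of vertical neighbors, their words are equal. The tile set $\tau$ consists of all tiles of level $k_0$.
\end{definition}

These are tiles in the usual sense. The color of a side is the part of $P$ that overlaps the window of the neighbor on that side, together with $u$ for the top and bottom sides. The four colors determine the tile.

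A \emph{macro-tile} is a legal pattern of level $k$ records on one complete block.

\begin{lem}\label{macro}
Sending a macro-tile to its pair $(P,U)$ is a bijection between macro-tiles and tiles of level $k+1$. Two adjacent macro-tiles form a legal pattern if and only if their windows fit and, in the case of vertical neighbors, their corresponding rows have equal checksums.
\end{lem}

\begin{proof}
Take any window $P$ of strings of length $3^{k+1}$ and any word $U$ of length $N^2$. The rules prescribe every field in the block. Namely, $U$ gives the displayed bits, the pieces, the partial sums, and the vectors in the entries, while $P$ gives the slices, the request, and the time-space diagram. The resulting pattern is legal if and only if three conditions hold: $V$ accepts (Rule~3), $U$ is $(k+1)$-clean (Rule~4), and $U[Y]=B$ (Rule~5). These are the three conditions for $(P,U)$ to be a tile of level $k+1$. The second claim restates Rule~7.
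\end{proof}

\subsection{Expansion}

To pass from a level to the one below, we must know where to draw the grid of blocks. This information is added as a label that plays no role in the rules. A \emph{marked tile} of level $k$ is a tile of level $k$ with a list of \emph{offsets} $(a_{k_0},\ldots,a_{k-1})$, where $a_j\in\{0,\ldots,N_j-1\}^2$. Marked tiles match if the tiles match and the lists are equal. At level $k_0$ the list is empty, so the marked tiles of this level are just the elements of $\tau$.

Let $S$ be a tiling of a rectangle (or of the plane) by marked tiles of level $k+1$. They all have the same list; let $a$ be its last offset, and let $N=N_k$. For every cell $Z$ of the rectangle, put the macro-tile of $S(Z)$ on the square
$$
NZ-a+\{0,\ldots,N-1\}^2 .
$$
By Lemma~\ref{macro} we get a legal pattern, because equal words $U$ have equal row checksums. Now take any cell $p$ such that all cells within distance $D$ of $p$ are covered. Give it the window of records around $p$, the word displayed in the column of its block that contains $p$, and the list of offsets with $a$ removed. The word is a dyadic factor of a $(k+1)$-clean word, so it is $k$-clean, and it is the same for vertical neighbors. Hence we obtain a tiling by marked tiles of level $k$. We call it the \emph{expansion} of $S$.

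For a cell $p$, let $p^*\in\Z^2$ be obtained by rounding $p/N$, so that $|p-Np^*|\le N/2$. The \emph{nine cells over $p$} are those within distance $1$ of $p^*$. Their macro-tiles cover all cells within distance $N$ of $Np^*$, and therefore all cells within distance $D$ of $p$. So \emph{the tiles in the nine cells over $p$ suffice to define the expansion at $p$}.

Finally, let $L_{k_0}=1$ and $L_{k+1}=N_kL_k$; note that $L_k\le N_k$. We think of a cell $p$ of level $k$ as located at the ground point $L_kp$. For a square $Q$ of ground cells (possibly a single cell), consider the rectangle
$$
Q[k]=\{p\in\Z^2:\ \mathrm{dist}(L_kp,Q)\le2L_k\}.
$$
Since $2L_k+L_{k+1}/2+L_{k+1}\le2L_{k+1}$, we have:
\begin{equation}\label{nine}\tag{$*$}
\text{if } p\in Q[k], \text{ then the nine cells over } p \text{ lie in } Q[k+1].
\end{equation}
Thus a tiling of $Q[m]$ at level $m$ can be expanded successively to tilings of $Q[m-1],\ldots,Q[k_0]$. The last of them contains a $\tau$-tiling of $Q$.

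\section{Decoding a tiling with holes}\label{sec-decoding}

Fix a level $k$ and let $N=N_k$. For a set of holes $H\subset\Z^2$, define the holes of the next level by
$$
H'=\{Z\in\Z^2:\ \text{more than $D$ points of $H$ lie within distance $3N$ of $NZ$}\}.
$$

\begin{lem}\label{decoding}
For every tiling $T$ of $\Z^2\setminus H$ by marked tiles of level $k$ there is a tiling $T'$ of $\Z^2\setminus H'$ by marked tiles of level $k+1$ with the following property. If no point of $H$ is within distance $4N$ of $Np^*$, then $T'$ is defined in the nine cells over $p$, and the expansion of these nine tiles has the value $T(p)$ at $p$.
\end{lem}

\begin{proof}
\textbf{First step (recovering the records).} Suppose that the square of radius $D$ around a cell $p$ contains at most $D$ holes. Then it has a row without holes and a column without holes. Call the cells of all such rows and columns the \emph{witnesses} of $p$. They form a connected set, the window of each witness covers $p$, and adjacent witnesses carry matching tiles. Hence all witnesses assign the same record $t(p)$ to $p$, and they all have the same list of offsets $v(p)$.

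Let $Z\notin H'$. Denote by $W$ and $W^+$ the squares of radii $2N$ and $3N$ around $NZ$. Since $W^+$ contains at most $D$ holes, $t$ and $v$ are defined on $W$. We claim that \emph{$t$ is legal on $W$ and $v$ is constant on $W$}. Consider a $3\times3$ square in $W$. Of the $2D-1>D$ rows of $W^+$ at distance less than $D$ from its center, one has no holes, and the same is true for columns. The cell where this row and this column cross is a witness of all nine cells of the square. So on this square $t$ is a part of one legal window, and $v$ is constant. The claim follows.

\textbf{Second step (defining $T'$).} Let $a$ be the position in the record $t(NZ)$. The block containing $NZ$ is $NZ-a+\{0,\ldots,N-1\}^2$. It lies in $W$, and so do the eight blocks around it. By Lemma~\ref{macro}, the pattern $t$ on this block is the macro-tile of a tile of level $k+1$. Let $T'(Z)$ be this tile, marked by the list $v(NZ)$ followed by $a$.

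Let $Z'\notin H'$ be adjacent to $Z$. Then $NZ'\in W$, so $t(NZ')$ has the same position $a$, and $v(NZ')=v(NZ)$. Thus $T'(Z)$ and $T'(Z')$ have equal lists, and they come from adjacent blocks in $W$. By Lemma~\ref{macro} their windows fit. If $Z$ and $Z'$ are vertical neighbors, the corresponding rows of the two blocks also have equal checksums.

\textbf{Third step (comparing the words).} Consider a column of $W^+$ without holes. All its tiles carry the same word $u$. Each of its cells $p\in W$ is a witness of itself, so $t(p)$ is the central record of $T(p)$ and displays the bit $u[y]$. Therefore every block in $W$ that meets this column displays $u$ there.

At most $D$ columns of $W^+$ contain holes. So if $Z$ and $Z'$ are vertical neighbors, the corresponding rows of their blocks differ in at most $D$ displayed bits. By Lemma~\ref{checksum} they do not differ at all. Hence $T'(Z)$ and $T'(Z')$ have the same word, and $T'$ is a tiling.

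\textbf{Fourth step (expanding back).} Let $Z=p^*$, and suppose that there are no holes within distance $4N$ of $NZ$. Then the nine cells over $p$ are outside $H'$. A macro-tile is determined by the tile it represents, so the expansion puts back the records $t$ on the nine blocks. The cell $p$ is a witness of every cell within distance $D$ of it. So the window of $T(p)$ is the pattern $t$ around $p$, and the list of $T(p)$ is $v(p)=v(NZ)$. By the third step, the word of $T(p)$ is the one displayed in its column of the block. Thus the expansion at $p$ equals $T(p)$.
\end{proof}

\textbf{Remark}. Large holes may cut off regions that use different grids of blocks. This does no harm. Such regions simply receive different offsets, and the offsets are recovered at higher levels along with everything else.

\section{Random errors}\label{sec-random}

Given $E\subset\Z^2$, define sets $E_k$ of ground cells as follows. Let $E_{k_0}=E$, and let $z\in E_{k+1}$ if more than $D$ of the points
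$$
z+L_kq,\qquad q\in\Z^2,\quad |q|\le3N_k,
$$
belong to $E_k$. The sets $H_k=\{p: L_kp\in E_k\}$ then satisfy $H_{k_0}=E$ and $H_{k+1}=H_k'$, so they are the successive sets of holes in Lemma~\ref{decoding}. We work with $E_k$ because its definition commutes with translations.

\begin{definition}
A ground cell is \emph{bad} if for some $k\ge k_0$ it is within distance $5L_{k+1}$ of $E_k$. Otherwise it is \emph{good}. In particular, all points of $E$ are bad.
\end{definition}

We use the pointwise ergodic theorem for Bernoulli shifts of $\Z^2$ in the following form~\cite[Chapter~6]{krengel}: If $f$ is a bounded measurable function of a $B_\varepsilon$-random set $E$, then almost surely the averages of $f(E-z)$ over $z$ in growing centered squares converge to the expectation of $f$.

\begin{lem}\label{random}
Let $c_3=2N_{k_0}^9$ and $\varepsilon\le1/c_3$. For $B_\varepsilon$-almost every $E$, the set of bad cells has density at most $c_3\varepsilon$.
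\end{lem}

\begin{proof}
Let $\varepsilon_k$ be the probability of the event $z\in E_k$; it does not depend on $z$. This event is determined by the part of $E$ within distance $4L_k$ of $z$. (Use induction and the inequality $3L_{k+1}+4L_k\le4L_{k+1}$.)

Among more than $D=2\cdot9^2$ vectors $q$, some three are congruent modulo $9$. The three corresponding points are at least $9L_k$ apart, so they belong to $E_k$ independently. Summing over all triples, we get
$$
\varepsilon_{k+1}\le(6N_k+1)^6\,\varepsilon_k^3\le N_k^9\,\varepsilon_k^3 .
$$
Put $r_k=N_k^9\varepsilon_k$. Since $N_{k+1}=N_k^2$, this inequality gives $r_{k+1}\le r_k^3$. Also $r_{k_0}=c_3\varepsilon/2\le1/2$. As $L_{k+1}\le N_k^2$, a given cell is bad with probability at most
$$
\sum_{k\ge k_0}(10L_{k+1}+1)^2\varepsilon_k\le\sum_{k\ge k_0}r_k\le2r_{k_0}=c_3\varepsilon .
$$
It remains to apply the ergodic theorem to the indicator of the event that the origin is bad.
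\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{Tilings exist}

Fix a square $Q$ and a level $m$ with $L_m$ greater than the diameter of $Q$. Then $Q[m]$ has at most five rows and five columns. By Lemma~\ref{words} there is a word $U$ of length $N_m^2$ without simple dyadic factors. Take any window $P$ of strings of length $3^{m+1}$ whose central string begins with $Y=0$ and $B=U[0]$. Fill a block with records of level $m$ as in the proof of Lemma~\ref{macro}. Only the acceptance condition in the top row can fail, so the other rows form a legal pattern.

The windows of this pattern, together with the words displayed in the columns of the block and an arbitrary common list of offsets, tile a rectangle with sides at least $N_m-1-2D\ge5$. So $Q[m]$ can be tiled at level $m$, and expansion gives a $\tau$-tiling of $Q$. By compactness the plane has a $\tau$-tiling. This proves (1).

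\subsection{Rows are complex}

\begin{prp}\label{rows}
In a $\tau$-tiling of the plane, any $n$ consecutive tiles of a row have complexity at least $n/8-O(\log n)$. The constant in $O(\log n)$ is absolute.
\end{prp}

\begin{proof}
Apply Lemma~\ref{decoding} repeatedly, with no holes. We get tilings $T_k$ of the plane such that $T_{k_0}$ is the given tiling and $T_k$ is the expansion of $T_{k+1}$. Let $\omega$ be the biinfinite concatenation of the words along a row of $T_{k_0}$. By the definition of expansion, $\omega$ is cut into the words of $T_k$ for every $k$, and each of these words is a dyadic factor of a word of $T_{k+1}$. So their dyadic factors are dyadic factors of $j$-clean words for arbitrarily large $j$, and none of them is simple.

Let $n\ge8$, and let $\ell$ be the power of $2$ with $n/4<\ell\le n/2$. Taking $k$ with $N_k\ge\ell$, we see that $\omega$ is cut into words of length $\ell$ and complexity at least $\ell/2$. The given $n$ tiles carry at least $n\ge2\ell$ consecutive bits of $\omega$, which include one of these words. It can be extracted from the tiles using $O(\log n)$ additional bits.
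\end{proof}

A square determines its bottom row, so (2) holds with $c_1=1/9$ and a suitable $c_2$.

\subsection{Correcting the errors}

\begin{prp}\label{correct}
Assume that there is at least one good cell for $E$. Then every $(\tau,E)$-tiling $T$ coincides with some $\tau$-tiling of the plane at all good cells.
\end{prp}

\begin{proof}
Starting from $T_{k_0}=T$, Lemma~\ref{decoding} gives tilings $T_k$ of $\Z^2\setminus H_k$ for all $k$. Let $Q$ be a square that contains a good cell, and choose $m$ with $L_m$ greater than the diameter of $Q$. For $p\in Q[m]$, the point $L_mp$ is within distance $3L_m$ of this good cell, so $p\notin H_m$. Let $S_m$ be the restriction of $T_m$ to $Q[m]$. Expand it successively to tilings $S_k$ of $Q[k]$ for $k=m-1,\ldots,k_0$.

Let $z$ be any good cell of $Q$. We show by downward induction that $S_k=T_k$ on $\{z\}[k]$. This is clear for $k=m$. Let $k<m$ and $p\in\{z\}[k]$. By~(\ref{nine}) and the induction hypothesis, $S_{k+1}=T_{k+1}$ in the nine cells over $p$. Furthermore,
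$$
|L_{k+1}p^*-z|\le L_{k+1}/2+2L_k\le L_{k+1},
$$
and $E_k$ has no point within distance $5L_{k+1}$ of $z$. So $H_k$ has no point within distance $4N_k$ of $N_kp^*$, and Lemma~\ref{decoding} gives $S_k(p)=T_k(p)$.

In particular, $S_{k_0}(z)=T(z)$. So every large square has a $\tau$-tiling that agrees with $T$ at its good cells, and the claim follows by compactness.
\end{proof}

If $c_3\varepsilon<1$, then by Lemma~\ref{random} good cells exist almost surely, and the bad ones have density at most $c_3\varepsilon$. So Proposition~\ref{correct} proves (3).

\subsection{Complexity in the presence of holes}

Let $h$ be the binary entropy function. Fix $\delta\in(0,1/2)$ with $h(\delta)+\delta\log_2|\tau|<1/100$, and let $c_3\varepsilon<\delta$. Take $E$ that satisfies the conclusion of Lemma~\ref{random}. Let $T$ be a $(\tau,E)$-tiling whose holes are left empty or filled arbitrarily, and let $S$ be the correct tiling from Proposition~\ref{correct}. Since the holes are bad, $S$ and $T$ agree at all good cells, whatever the filling.

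For all large $n$, the centered $n\times n$ square has a row with at most $\delta n$ bad cells. To recover this row of $S$ from the square of $T$, it suffices to give the number of the row, the set of places where the two rows differ (at most $2^{h(\delta)n}$ possibilities), and the tiles of $S$ at these places (at most $|\tau|^{\delta n}$ possibilities). This takes at most $n/100+O(\log n)$ bits. By Proposition~\ref{rows}, the square of $T$ has complexity at least
$$
n/8-n/100-O(\log n),
$$
which exceeds $c_1n=n/9$ for large $n$. This proves (4) and completes the proof of Theorem~\ref{main}.

\end{document}
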